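# The Price of Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamping's algorithm evaluates λ-terms with the least possible number of shared β-steps. Whether it remains efficient when its other steps are counted is a long-standing question. On untyped terms it was not known to stay within a polynomial of ordinary evaluators, and no counterexample to the efficiency of its duplication mechanism was known.

We provide both the counterexample and the polynomial bound. There are terms that innermost reduction normalizes in $5n+8$ steps, and on which the algorithm makes $2^n$ copies of a single abstraction, none of them garbage. The slowdown thus persists when bookkeeping is free. On the other hand, if a term $t$ reaches an abstraction by $k$ contractions of closed redexes, then the algorithm halts within $O(k^5|t|^2)$ steps, bookkeeping included. It is therefore never more than polynomially slower than call-by-need or call-by-value. Both results come from tree intersection types, which were introduced to measure the space of the interaction abstract machine.

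## I. Introduction

Reducing a λ-term copies subterms, and with them the work that they still contain. Lévy identified the redexes that an evaluator could share, and called *optimal* an evaluator that shares all of them and contracts only needed ones [18]. Lamping found the first such evaluator [15], later simplified by Gonthier, Abadi, and Lévy [11] and by Asperti and Guerrini [5].

*Sharing Graphs.* Lamping's algorithm rewrites graphs by local steps, called interactions. Some of them are β-steps. Others perform *duplication*, one node at a time, by means of nodes called fans. The remaining ones perform *bookkeeping*, whose purpose is to decide which fans match. The *abstract algorithm* is the idealization in which bookkeeping costs nothing. Lévy's theory only bounds the β-steps.

*The Efficiency Problem.* Can the other steps make optimal reduction much slower than an ordinary evaluator? Asperti and Mairson proved that their number is not elementary in the number of shared β-steps [6], and this holds already for duplication [4]. Their terms, however, are hard for every evaluator.

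Lawall and Mairson showed that bookkeeping can be exponential in the number of fan interactions, and that a small graph without β-redexes can admit exponentially many fan interactions [16]. They also bounded the abstract algorithm in terms of Lévy's labels [17]. The accumulation of bookkeeping nodes led to optimized variants of the algorithm [3].

*The State of the Art.* The known comparisons with ordinary evaluation concern typed terms that need no bookkeeping. Baillot, Coppola, and Dal Lago showed that the abstract algorithm respects the complexity bounds of elementary and light affine logic [7]. For elementary and light linear logic, Guerrini and Solieri bounded its cost quadratically in the cost of the proof-net reduction that simulates it [12].

Asperti's survey [2] presents the case that sharing graphs perform only unavoidable duplications, and records that no counterexample to their efficiency is known. We know of no later answer, in either direction, for the untyped calculus.

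*Tree Types and Tokens.* Our tool comes from a different problem. Accattoli, Dal Lago, and Vanoni measured the space of the interaction abstract machine with *tree intersection types* [1]. A type derivation lays out in advance all the copies of each subterm, and arranges the copies of an argument in a tree. The token of the machine identifies a copy, and its size is given by the height of that copy in these trees. Deep trees therefore mean large tokens.

### A. Contributions of the Paper

We show that the same heights govern the *time* of optimal reduction, and use them to answer the efficiency problem.

*A Counterexample.* Theorem VI.2 gives terms of size $O(n)$ that plain innermost reduction normalizes in $5n+8$ steps, through terms of size $O(n)$. Every run of the sharing graph rules needs $2^n$ duplications on them. If only needed redexes are fired, as optimality requires, then these duplications produce $2^n$ abstraction nodes that are all live at the same time. The lower bound counts neither bookkeeping nor garbage.

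*A Polynomial Bound.* The counterexample gains its speed by contracting redexes with free variables, and this is unavoidable. Theorem V.4 bounds the total number of interactions by a polynomial in the size of the term and the length of *any* reduction to an abstraction that contracts only closed redexes. Such reductions cover call-by-name, call-by-value, and call-by-need. The theorem holds for all closed untyped terms, with the plain, unoptimized bookkeeping.

*The Technique.* We embed a derivation in the sharing graph, so that every copy of a subterm sits on a node and carries its token. Each time a fan or a bookkeeping node crosses that node, the token loses exactly one symbol. Large tokens thus force work, which gives the counterexample, and small tokens limit it.

The upper bound needs a second idea, because a derivation can be exponentially larger than a call-by-need evaluation. We *fold* the derivation, grouping copies that the graph never separates, and charge each group only once.

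*Borrowed Ideas.* The weights of Section III are the tree heights of [1]. Our tokens are the contexts of [11], and our linear terms are polyadic approximations [19]. Context semantics has been used to weigh rewriting in [10], [7], and unshared versions of sharing graphs are used in [12]. The counterexample elaborates on the iterated Church numeral discussed in [2].

*Proofs.* All proofs are given in the Appendix.

## II. Closed Reduction and Sharing Graphs

Terms are $t,u,r ::= x \mid \lambda x.t \mid tu$. A *position* is a node of the syntax tree, and $|t|$ is the number of positions.

*Closed Reduction.* A β-step is *closed* if the redex that it contracts has no free variables. The redex may lie anywhere, even under an abstraction. On closed terms, this is the weak λ-calculus of Çağman and Hindley [9].

In a closed term every step outside abstractions is closed, so call-by-name and call-by-value evaluations are closed reductions. Call-by-need is covered as well. Hackett and Hutton show that a lazy evaluation can be rescheduled, at the same cost, so that every argument is either evaluated when it is bound or never evaluated [13]; see also [8]. The rescheduled run takes no step under an abstraction.

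*Nodes.* We use the sharing graphs of [5]. Each node has one principal port, and each node other than an eraser has an index $i\in\mathbb N$.

| Node | Principal port | Auxiliary ports |
|---|---|---|
| $\lambda_i$ | top | body, variable |
| $@_i$ | function | result, argument |
| fan | unnamed | $0$, $1$ |
| bracket, croissant | unnamed | $0$ |
| eraser | unnamed | none |

The nodes $\lambda_i$ and $@_i$ are *logical*. Fans, brackets, and croissants are *control* nodes. Brackets and croissants do the bookkeeping.

*Translation.* The graph $G_i(t)$ has a root and one wire for each free variable of $t$.

- $G_i(x)$ is a croissant of index $i$. Its auxiliary port is the root, and its principal port is the wire of $x$.
- $G_i(\lambda x.u)$ has a node $\lambda_i$ whose top port is the root. The body port is joined to the root of $G_i(u)$. The variable port is joined to the wire of $x$, or to an eraser if $x$ is not free in $u$.
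- $G_i(ur)$ has a node $@_i$ whose result port is the root. The function and argument ports are joined to the roots of $G_i(u)$ and $G_{i+1}(r)$. Each variable wire of $G_{i+1}(r)$ goes through a bracket of index $i$, from the auxiliary to the principal port. If a variable is free in both $u$ and $r$, its two wires then enter ports $0$ and $1$, respectively, of a fan of index $i$, and continue from its principal port.

For closed $t$ we set $G(t):=G_0(t)$.

*Interactions.* An *active pair* consists of two nodes joined by their principal ports. There are three rules.

- *β.* A pair $\lambda_i,@_i$ is removed. Body is joined to result, and variable to argument.
- *Annihilation.* Two control nodes of the same kind and index are removed, and their corresponding auxiliary wires are joined.
- *Propagation.* A control node $\kappa$ of index $i$ crosses a node $\nu$ of index $j>i$. Each auxiliary wire $p$ of $\kappa$ is attached to the principal port of a new node $\nu^p$. Each auxiliary wire $p'$ of $\nu$ is attached to the principal port of a new node $\kappa^{p'}$. Port $p'$ of $\nu^p$ is joined to port $p$ of $\kappa^{p'}$. The nodes $\kappa^{p'}$ are duplicates of $\kappa$. The nodes $\nu^p$ are duplicates of $\nu$ with index $j-1$, $j$, or $j+1$, according to whether $\kappa$ is a croissant, a fan, or a bracket.

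Every logical node thus *descends* from one position of the initial term.

*The Machine.* The *optimal machine* is the usual lazy strategy. It walks from the root, leaving every node by its principal port, until it enters a principal port. If the last wire joins an active pair, the machine fires it and starts again. Otherwise the last wire is the root, and the machine halts.

*Addresses.* The tokens that we use are *addresses*: finite sequences $\alpha,\gamma$ of *signatures*
$$\sigma,\tau ::= \square \mid 0(\sigma)\mid 1(\sigma)\mid \langle\sigma,\tau\rangle .$$
The entries of an address are its *levels*, numbered from $0$. Its *size* is its total number of constructors. The constructors $0$ and $1$ are called *tags*.

A control node $\kappa$ of index $i$ has a partial map $\kappa_p$ for each auxiliary port $p$. For $\alpha$ of length $i$, the maps of a croissant, a bracket, and a fan are respectively
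$$\alpha\gamma\mapsto\alpha\,\square\,\gamma,\qquad \alpha\,\sigma\,\tau\,\gamma\mapsto\alpha\,\langle\sigma,\tau\rangle\,\gamma,\qquad \alpha\,\sigma\,\gamma\mapsto\alpha\,p(\sigma)\,\gamma .$$
Each map is injective and adds exactly one constructor. That constructor is the outermost one of level $i$, and it determines the kind of $\kappa$ and the port $p$.

*Live Nodes.* An *access path* starts from the root with the empty address. It crosses control nodes by applying $\kappa_p$ from port $p$ to the principal port, and $\kappa_p^{-1}$ in the other direction. It may go from top to body, or from result to function, keeping its address. It may also go from result to argument, appending a signature. These are the paths along which a graph is read back as a term. Nodes and wires on access paths are *live*, and the others are *garbage*.

## III. Tree Derivations

We need the shape of a tree type derivation and the heights in it, but not the types themselves. We therefore define these data directly.

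*Linear Terms.* Linear terms are given by
$$\pi,\rho ::= x\mid\star\mid\lambda\langle x_1,\dots,x_m\rangle.\pi\mid\pi\langle\pi_1,\dots,\pi_m\rangle\qquad(m\ge0).$$
They are taken closed, with every bound variable occurring exactly once. The constant $\star$ counts as an abstraction without a body. The abstractions and applications of a linear term are its *copies*. Each has $m$ *slots*, one per variable or argument.

A linear term *unfolds* $t$ if its nodes are mapped to positions of $t$ of the same kind, preserving the root, bodies, functions, arguments, and binders. All the arguments of an application thus have the same position.

*Edges.* Each node is entered by one *edge*. An edge starts from the root, from the body port of an abstraction, from the function port of an application, or from a slot of an application (its argument port). It *ends on* the result port of an application, on the top port of an abstraction, or on a slot of an abstraction (its variable port). The last case is that of the edge entering a variable $x_i$, which ends on the $i$-th slot of its binder.

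Let $\mu$ be a partial bijection between applications and abstractions other than $\star$ that preserves the number of slots. We write $\mu$ for its inverse too, and call related copies *matched*. Some edges then have a *successor*:

- if $e$ ends on a matched application $a$, its successor is the body edge of $\mu(a)$;
- if $e$ ends on the $i$-th slot of a matched abstraction $l$, its successor is the $i$-th argument edge of $\mu(l)$.

The *chain* of $e$ is the sequence that starts with $e$ and takes successors as long as possible.

**Definition III.1 (Derivations).** A *derivation* is a linear term with a bijection $\mu$ as above such that:

1. every unmatched application has one slot;
2. for every matched application $a$, the chain of its function edge is finite and ends on the top of $\mu(a)$.

It is a derivation *of $t$* if it unfolds $t$. It is *total* if all its copies are matched, except for a single $\star$.

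*Contraction.* If the function of a matched application $a$ is an abstraction, then that abstraction is $\mu(a)$. The pair can be *contracted*:
$$(\lambda\langle x_1,\dots,x_m\rangle.\rho)\langle\rho_1,\dots,\rho_m\rangle\ \to\ \rho\{x_1{\leftarrow}\rho_1,\dots,x_m{\leftarrow}\rho_m\}.$$

**Lemma III.2 (Contraction).** *Let $\pi'$ be obtained from $\pi$ by contracting a pair related by $\mu$. The chains of the root edge and of the surviving function edges end at the same place in $\pi$ and in $\pi'$. In particular, $\pi$ is a derivation if and only if $\pi'$ is.*

**Definition III.3 (Weights).** A derivation is *weighted* if its edges carry natural numbers as follows.

- Root, body, and function edges have weight $0$.
- The argument edge of an unmatched application has weight $1$.
- The $i$-th argument edge of a matched application $a$ has weight $1+w$, where $w$ is the total weight of the path from $\mu(a)$ to its $i$-th variable.

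The *depth* of a node is the total weight of the path from the root to it. The depth of the derivation is the largest depth of a node.

In the terminology of [1], the weight of an argument edge is the height of a leaf in a tree type. The depth of a node is the branch size of a judgment, counted in pointers.

*An Example.* A total derivation of $(\lambda x.xx)(\lambda y.y)$ is
$$(\lambda\langle x_1,x_2\rangle.\,x_1\langle x_2\rangle)\,\langle\lambda\langle y_1\rangle.y_1,\ \star\rangle ,$$
where $x_1\langle x_2\rangle$ is matched with $\lambda\langle y_1\rangle.y_1$. The inner argument edge has weight $1$, and the outer ones have weights $1$ and $2$. These are the heights of the two leaves of the tree type $[[\star]\to\star,[\star]]$.

Derivations are built backwards along a reduction. A closed step increases the depth by at most one.

**Lemma III.4 (Expansion).** *Let $s\to s'$ be a closed step and $\pi'$ a weighted derivation of $s'$ of depth $d$. Then $s$ has a weighted derivation $\pi$ of depth at most $d+1$, from which $\pi'$ is obtained by contracting all the copies of the redex. These copies form matched pairs, so $\pi$ is total if $\pi'$ is.*

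## IV. Derivations Inside Sharing Graphs

*Threads.* A *thread* is a walk between two ports that goes through control nodes only, with an address on each wire. Each *passage* through a control node $\kappa$ links an auxiliary port $p$ to the principal port, in either direction. The address on the principal side, called the *address of the passage*, must be the image under $\kappa_p$ of the other one.

A passage is *ascending* if it goes towards the principal port, and *descending* otherwise. The *route* of a thread is the walk without its addresses.

**Definition IV.1 (Embeddings).** An *embedding* of a derivation in a graph assigns:

1. to each copy, a logical node of the same kind and an address whose length is the index of that node;
2. to each slot, a signature, with equal signatures for corresponding slots of matched copies;
3. to each edge, a thread between the ports where the edge starts and ends.

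At each end of a thread, the address is empty at the root, is $\alpha\sigma$ at a slot of signature $\sigma$ of a copy of address $\alpha$, and is the address of the copy otherwise. The *size* of the embedding is the largest size of an address on its threads.

Many copies may sit on one node. A wire or an active pair is *inhabited* if some thread crosses it. Inhabited wires are live, because the threads along a branch of the linear term form an access path.

**Proposition IV.2 (Initial embedding).** *A weighted derivation of a closed term $t$, of depth $d$, has an embedding in $G(t)$ of size at most $(d+1)|t|$. Each copy sits on the node of its position. The route of an edge depends only on the position that it enters, and all passages are ascending.*

In the example above, the two outer slots get the signatures $0(\square)$ and $1(\langle\square,\square\rangle)$.

The next proposition describes what an interaction does to an embedding. Both main results rest on its second clause.

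**Proposition IV.3 (Preservation).** *Let a derivation be embedded in a graph. Firing an uninhabited pair leaves the embedding unchanged. An inhabited active pair is always an instance of a rule, and firing it has the following effect.*

1. *Two control nodes. Wherever a thread crosses the pair, its two passages either disappear or are replaced by two passages with smaller addresses.*
2. *A control node $\kappa$ and a logical node $\nu$. Each copy on $\nu$ has an address $\kappa_p(\alpha)$, and moves to $\nu^p$ with address $\alpha$. Each thread loses its passage through $\kappa$, if any, and gains one passage at each end that lies on an auxiliary port of $\nu$.*
3. *A β-pair, provided that all applications on its @-node are matched. The copies on the two nodes form redexes. The derivation obtained by contracting them embeds in the new graph, by concatenation of threads.*

*The size of the embedding never increases.*

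For total derivations the proviso in the third clause always holds, and the order of interactions is irrelevant.

**Proposition IV.4 (Runs).** *Let a total derivation be embedded in a graph.*

1. *The machine either fires an inhabited pair or halts with a λ-node at the root.*
2. *If some maximal sequence of inhabited interactions has length $n$, then all of them do.*

## V. Measuring the Work of Optimal Reduction

By Proposition IV.3, a copy can be crossed by only as many control nodes as there are symbols in its address. Summing over all copies would give a bound that is too large, because a derivation repeats the evaluation of an argument at each use. We need to count these repetitions only once.

Given an equivalence $\sim$ on copies, call two edges *parallel* if they start from the same kind of port of equivalent copies. The root edge is parallel only to itself.

**Definition V.1 (Foldings).** A *folding* of a total derivation is an equivalence $\sim$ on copies, relating only copies of the same kind and leaving $\star$ alone, such that:

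1. for applications, $a\sim a'$ if and only if $\mu(a)\sim\mu(a')$;
2. parallel edges end on ports of the same kind and, unless these are top ports, on equivalent copies.

Its *rank* is the number of classes of applications. An embedding *respects* the folding if equivalent copies sit on the same node and parallel edges have the same route.

The exception for top ports is what permits sharing. An argument is evaluated once, but the resulting abstraction can be called in many inequivalent ways.

**Proposition V.2 (Closed reductions give small foldings).** *Let a closed term $t$ reduce to an abstraction in $k$ closed steps. Then $t$ has a total weighted derivation of depth at most $k$, with a folding of rank at most $k$ that the initial embedding respects.*

The folding identifies two applications when they stand for the same closure, that is, the same code with the same bindings.

**Proposition V.3 (Cost of a folded derivation).** *Let a total derivation have an embedding of size at most $D\ge1$, with only ascending passages, that respects a folding of rank $q$. Then every sequence of inhabited interactions has length at most $(q+4)(3q+1)^2D^2$.*

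Combining these two propositions with those of Section IV gives the upper bound.

**Theorem V.4 (Polynomial overhead over closed reduction).** *Let a closed term $t$ reduce to an abstraction in $k$ closed steps. Then the optimal machine halts on $G(t)$, with a λ-node at the root, after at most*
$$(k+4)(3k+1)^2(k+1)^2\,|t|^2$$
*interactions of all kinds.*

In particular, $k$ can be taken to be the cost of the call-by-name, call-by-value, or call-by-need evaluation of $t$. The running time is polynomial too, since an interaction adds at most two nodes and a walk of the machine never repeats a wire.

## VI. On the Inefficiency of Optimal Reduction

*Combs.* A tree with $N$ leaves can have height $N$. It is observed in [1] that such trees make the interaction abstract machine use much space. In a sharing graph they make an abstraction pass through $N$ fans in a row.

We build such a comb with $N=2^n$. Its teeth are occurrences of a variable inside redexes that would erase them. Innermost reduction removes the single initial tooth before it is duplicated. Those redexes are not needed, however, so an optimal evaluator leaves them in place.

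*The Family.* Let
$$\mathsf I:=\lambda z.z,\qquad \mathsf K:=\lambda z.\lambda z'.z,\qquad \mathsf 2:=\lambda f.\lambda c.f(fc),$$
$$V:=\lambda y.\mathsf I,\qquad A:=\lambda x.\lambda y.xy,\qquad F:=\lambda c.\lambda x.\lambda y.\,c\,x\,(\mathsf K\,y\,x),$$
$$F_0:=F,\qquad F_{n+1}:=\mathsf 2\,F_n,\qquad t_n:=F_n\,A\,V\,\mathsf I .$$
The variable $y$ accumulates the teeth. It is discarded only by the very last head step, so the teeth stay live while $V$ is being fetched.

**Proposition VI.1.** *Innermost β-reduction takes $t_n$ to $\mathsf I$ in $5n+8$ steps, through terms of size $O(n)$.*

Call a sequence of interactions from $G(t_n)$ *lazy* if it fires no β-interaction on a node that descends from the two applications of $\mathsf K\,y\,x$. Head reduction erases all descendants of these applications without contracting them. Hence every strategy that fires only needed redexes is lazy.

**Theorem VI.2 (Exponential overhead over innermost reduction).** *Consider a sequence of interactions from $G(t_n)$ that puts a λ-node at the root.*

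1. *It contains at least $2^n$ interactions between a fan and a λ-node.*
2. *If it is lazy, then it contains $2^n$ such interactions in which both auxiliary wires of the fan are live. Moreover, one of its graphs has more than $2^n$ live λ-nodes.*

*The run of the optimal machine on $G(t_n)$ is a lazy sequence of this kind.*

*Robustness.* The theorem counts only fans and abstractions, so it applies to the abstract algorithm. Its second part remains true if garbage is deleted at any point, since no thread touches garbage. The fans that it counts have two live branches, so a rule that removes fans with a dead branch does not apply to them.

The terms are also typable in elementary affine logic. Take $Y:=o\multimap o$, and give $c$ the type $!(Y\multimap Y)\multimap{!Y}\multimap{!Y}$. There is no conflict with [12], because the reduction used there for comparison follows the strategy of the sharing graph.

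## VII. Conclusions

Optimal reduction is within a polynomial of every evaluation by closed redexes, even with its plain bookkeeping. It can be exponentially slower than an evaluation that contracts open redexes, even with no bookkeeping cost. Both facts are read off the height of tree derivations, a quantity first devised to measure space.

Some questions remain. The upper bound is proved for weak head normal forms and for the translation of [5], and we do not claim that its exponent is tight. The counterexample relies on erasure. We leave open whether, on terms that erase nothing, the abstract algorithm is polynomial in the shortest β-reduction and the size of the result.

## Appendix A. Proofs from Section III

**Proof of Lemma III.2.** Let $(a,l)$ be the contracted pair. Contraction deletes $a$, $l$, and the function edge of $a$. It glues the edge ending on $a$ to the body edge of $l$. It also glues the edge ending on the $i$-th slot of $l$ to the $i$-th argument edge of $a$. In each case an edge is glued to its successor, and nothing else changes.

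A function edge is never a successor, so the deleted edge occurs in no other chain. Each of the chains in question is thus the old one with some consecutive edges glued. The chain of the function edge of $a$ in $\pi$ ends on $l$ at once. ∎

**Proof of Lemma III.4.** Let the step replace $(\lambda x.u)r$ by $u\{x{\leftarrow}r\}$.

*Construction.* The subterms $\rho$ of $\pi'$ at the position of $u\{x{\leftarrow}r\}$ are pairwise disjoint. For each of them, let $\rho_1,\dots,\rho_m$ be its subterms at the positions where $r$ was substituted. They are disjoint, and they are closed because $r$ is. Let $\rho^\circ$ be $\rho$ with each $\rho_i$ replaced by a fresh variable $x_i$. Replace $\rho$ by
$$(\lambda\langle x_1,\dots,x_m\rangle.\rho^\circ)\langle\rho_1,\dots,\rho_m\rangle ,$$
and match the two new copies. The result $\pi$ unfolds $s$, and it is a derivation by Lemma III.2.

*Weights.* The edge entering the new application keeps the weight of the edge that entered $\rho$. If $\rho_i\neq\rho$, the edge entering $x_i$ keeps the weight of the edge that entered $\rho_i$. The new function and body edges have weight $0$. The $i$-th new argument edge gets the weight prescribed by Definition III.3, namely one plus the weight of the path from $\rho$ to $\rho_i$ in $\pi'$.

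Consider an old abstraction and one of its variables. Since the redex is closed, either both lie in one $\rho^\circ$, or both lie in one $\rho_i$, or the variable lies outside every $\rho$. In each case the path between them is unchanged, so the old weights remain correct.

*Depth.* The depth of a node in some $\rho_i$ increases by exactly one. The other old nodes keep their depth. The new nodes have the depth that $\rho$ or some $\rho_i$ had in $\pi'$. ∎

## Appendix B. Proofs from Section IV

**Proof of Proposition IV.2.** Put each copy on the node of its position. An edge entering a copy gets the single wire that enters this node. An edge entering a variable gets the route from the croissant of that occurrence to its binder.

All passages on such a route are ascending. There is one croissant, and there are at most two further passages for each application of $t$. A term with $m$ applications has at least $2m+1$ positions, so there are at most $|t|$ passages.

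The address of a node of the linear term will be the sequence of signatures of the argument edges above it. Its length is then the index used by the translation at that position.

It remains to define the signatures of slots. The slot of an unmatched application gets $\square$. Now let $l$ be an abstraction, and let $\tau_1,\dots,\tau_m$ be the signatures of the argument edges on the path from $l$ to its variable $x_i$. On the route of $x_i$, the croissant appends $\square$, each bracket pairs the last two levels, and each fan tags the last level. The route thus sends $\alpha\tau_1\cdots\tau_m$ to $\alpha\sigma$, where $\alpha$ is the address of $l$ and $\sigma$ does not depend on $\alpha$. Give the signature $\sigma$ to the $i$-th slot of $l$, and also to that of $\mu(l)$ if $l$ is matched.

This recursion is well founded. The $i$-th argument edge of $\mu(l)$ is strictly heavier than each edge on the path from $l$ to $x_i$.

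The size of $\sigma$ is at most $|t|$ plus the sizes of the $\tau_j$. By induction, an argument edge of weight $w$ has a signature of size at most $w|t|$. The address of a node therefore has size at most $d|t|$, and a route adds at most $|t|$. ∎

**Proof of Proposition IV.3.** A thread through a control node uses its principal wire, and every copy has an edge at its principal port. Hence no thread or copy touches an uninhabited pair. Suppose now that a thread crosses the pair with address $\gamma$. Neither node is an eraser.

1. *Two control nodes $\kappa,\nu$.* Here $\gamma=\kappa_p(\alpha)=\nu_{p'}(\alpha')$, where $p,p'$ are the auxiliary ports used by the thread.

   If the indices are equal, the outermost constructor at that level shows that the nodes have the same kind and that $p=p'$. Then $\alpha=\alpha'$ by injectivity. Annihilation applies, and the two passages disappear.

   Otherwise, say that $\kappa$ has the smaller index. The addresses $\alpha$ and $\alpha'$ are obtained from $\gamma$ by removing the outermost constructors of two different levels. Let $\delta$ be obtained by removing both. The removal for $\kappa$ replaces one level by zero, one, or two levels, and the index of $\nu^p$ is shifted accordingly. Hence $\alpha=(\nu^p)_{p'}(\delta)$ and $\alpha'=\kappa_p(\delta)$. The thread now goes through $\nu^p$ and $\kappa^{p'}$, with $\delta$ between them. The new passages have addresses $\alpha$ and $\alpha'$, both smaller than $\gamma$.

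2. *A control node $\kappa$ of index $i$ and a logical node $\nu$ of index $j$.* The address $\gamma$ belongs to a copy on $\nu$, so it has length $j$. It also has a level $i$, so $i<j$ and propagation applies.

   For each copy on $\nu$, the thread at its principal port passes through $\kappa$ by some port $p$. The address of the copy is then $\kappa_p(\alpha)$, and the length of $\alpha$ is the index of $\nu^p$. Move the copy to $\nu^p$ with address $\alpha$, keep its signatures, and drop that passage. Extend each thread at an auxiliary port of the copy through port $p$ of the adjacent duplicate of $\kappa$. The addresses agree, since $\kappa_p(\alpha\sigma)=\kappa_p(\alpha)\sigma$.

3. *Two logical nodes.* The thread consists of this wire alone, so it goes from a function port to a top port. Both indices equal the length of $\gamma$, and β applies.

   Every copy on either node is linked by this wire to a copy on the other node with the same address. If the application is matched, the abstraction is its partner, and their slots have equal signatures. The threads that contraction glues therefore have equal addresses at the ports that the rule joins.

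Every new address is obtained from an old one by removing constructors, so the size does not increase. ∎

**Proof of Proposition IV.4.**

1. Follow the thread of the root edge. Whenever a thread ends on an application, continue with its function edge. The linear term is finite and closed, so this walk reaches an abstraction, which it enters by a principal port. The walk of the machine coincides with it up to the first time a principal port is entered. The machine thus stops on an inhabited wire.

   If that wire is not the root, it joins an active pair. If it is the root, it carries the empty address, which is not in the image of any $\kappa_p$. The root is then attached to a λ-node.

2. We use the usual argument for interaction nets [14]. Two distinct active pairs have no node in common. The updates of Proposition IV.3 change passages and copies only at the nodes of the fired pair. Hence firing one inhabited pair leaves the other active and inhabited, and the two orders give the same graph, derivation, and embedding. This one-step diamond property implies the claim, by induction on $n$. ∎

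## Appendix C. Proofs from Section V

**Proof of Proposition V.2.** Let $t=s_0\to\dots\to s_k$ be the reduction. Start from the derivation $\pi_k:=\star$ of $s_k$. Lemma III.4 gives total weighted derivations $\pi_j$ of $s_j$, and $\pi:=\pi_0$ has depth at most $k$. The copies introduced when expanding $s_{j-1}\to s_j$ have *date* $j$.

If $y$ is free at the position of a node, the *$y$-binder* of that node is its ancestor at the position that binds $y$. It is a matched abstraction. We use three facts about $\pi$.

- (a) Two applications of the same date have the same position. For each $y$ free there, their $y$-binders have the same date.
- (b) The $y$-binders of an application have a smaller date than the application.
- (c) If the chain of the function edge of $a$ contains an edge ending on an application $b$, then $b$ has a smaller date than $a$.

Facts (a) and (b) hold in every $\pi_j$, by downward induction on $j$. Consider the expansion of step $j$, with redex $(\lambda x.u)r$. The new applications share one closed position. For an old application, its position in $s_{j-1}$ is determined by its position in $s_j$. Since the redex is closed, the variables free there are the old ones, with the same binders, and possibly $x$. The $x$-binder has date $j$, which is smaller than all dates in $\pi_j$.

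For (c), let $a$ have date $j$. In $\pi_{j-1}$ its chain is a single edge, ending on $\mu(a)$. The remaining expansions insert into this chain only copies of dates smaller than $j$.

*Closures.* For a node $v$ at position $p$, define
$$\mathrm{cl}(v):=\big(p,\ (\mathrm{cl}(\mu(l_y)))_{y\text{ free at }p}\big),$$
where $l_y$ is the $y$-binder of $v$. The recursion is well founded by (b). By (a) and induction on dates, applications of the same date have the same closure. Applications thus have at most $k$ distinct closures.

Call two edges *alike* if the nodes that they enter have the same closure. The definition of closures gives two properties.

- (i) If $\mathrm{cl}(a)=\mathrm{cl}(a')$, then the function edges of $a$ and $a'$ are alike, and so are all their argument edges.
- (ii) If in addition $\mathrm{cl}(\mu(a))=\mathrm{cl}(\mu(a'))$, then the body edges of $\mu(a)$ and $\mu(a')$ are alike.

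We claim that $\mathrm{cl}(a)=\mathrm{cl}(a')$ implies $\mathrm{cl}(\mu(a))=\mathrm{cl}(\mu(a'))$. We argue by induction on the date of $a$, following the chains of the two function edges together. Their first edges are alike by (i).

If two alike edges enter applications, then (c), the induction hypothesis, and (ii) show that their successors are alike. If they enter variables, then the applications matched with the two binders have the same closure, and the successors are alike by (i). The two chains therefore stop together, on abstractions with the same closure. These are $\mu(a)$ and $\mu(a')$.

*The Folding.* Set $a\sim a'$ and $\mu(a)\sim\mu(a')$ when $\mathrm{cl}(a)=\mathrm{cl}(a')$, and leave $\star$ alone. By the claim, (i), and (ii), parallel edges are alike. Alike edges enter the same position. If they enter applications, these are equivalent. If they enter variables, the binders are equivalent. Hence $\sim$ is a folding of rank at most $k$.

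Equivalent copies have the same position, by the claim in the case of abstractions. By Proposition IV.2, the initial embedding respects the folding. ∎

**Lemma C.1 (Foldings are preserved).** *Let an embedding respect a folding. After an interaction, the restriction of the folding to the surviving copies is a folding, and the new embedding respects it. After a β-interaction, each new edge is a concatenation of old edges that are pairwise non-parallel.*

*Proof.* By Definition V.1, two parallel edges either both lack a successor or have parallel successors.

It follows that equivalent abstractions are entered by parallel edges. This is trivial for $\star$. For the others, the entering edges are the last edges of two chains that start with parallel function edges.

For an interaction between control nodes, the new route of an edge depends only on its old route.

Consider a propagation through a logical node. The node to which a copy moves depends only on the route of the edge at its principal port. For equivalent copies these edges are parallel, so equivalent copies move together. The new route of an edge depends only on its old route and on the destinations of the copies at whose auxiliary ports it starts or ends. Parallel edges agree on all these data.

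Consider a β-interaction. The contracted copies form a union of classes, because equivalent copies share a node. A new edge is an old edge followed by its successors, for as long as the current edge ends on a contracted copy. For two parallel edges, these sequences have the same length and are parallel term by term. This gives equal routes and condition 2 of Definition V.1.

Finally, suppose that two terms of one such sequence were parallel. The two suffixes starting at them would then have the same length, which is impossible. ∎

**Proof of Proposition V.3.** Put $S:=3q+1$. At all times there are at most $S$ classes of copies and at most $S$ classes of parallel edges, and all addresses have size at most $D$.

By Proposition IV.4, it suffices to bound one maximal sequence of inhabited interactions. We proceed in *phases*. A phase fires inhabited pairs other than β-pairs for as long as possible. It then fires one inhabited β-pair, if there is any.

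*β-Interactions.* Each of them removes a whole class of applications. There are thus at most $q$ of them, and at most $q+1$ phases.

*Propagations Through Logical Nodes.* Fix one copy in each class. Each such propagation acts on a node that carries a whole class, so it shrinks the address of a fixed copy. No interaction enlarges the address of a copy. There are thus at most $SD$ of these propagations over all phases.

*Length of Threads.* Initially all passages are ascending, so each thread has at most $D$ passages.

Just before the β-interaction of a phase, no thread has an ascending passage followed by a descending one, since they would form an inhabited active pair. Each thread descends and then ascends, and so has at most $2D$ passages. By Lemma C.1, each thread has at most $2DS$ passages at the start of the next phase.

*Interactions Between Control Nodes.* At the start of a phase, fix one edge in each parallel class. Let $\Psi$ be the sum of the sizes of the addresses of all passages of these edges. At that moment
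$$\Psi\le S\cdot 2DS\cdot D=2S^2D^2 .$$

An inhabited pair of control nodes is crossed by a fixed edge, because parallel edges have the same route. Firing it decreases $\Psi$ by at least $2$. A propagation through a logical node adds at most two passages to each edge, so it increases $\Psi$ by at most $2SD$.

Every phase therefore terminates. Over all phases, the number of interactions between control nodes is at most
$$\tfrac12\big((q+1)\cdot2S^2D^2+SD\cdot2SD\big)=(q+2)S^2D^2 .$$
The total is at most $q+SD+(q+2)S^2D^2\le(q+4)S^2D^2$. ∎

**Proof of Theorem V.4.** Propositions V.2 and IV.2 provide the hypotheses of Proposition V.3, with $q\le k$ and $D=(k+1)|t|$. By Proposition IV.4, the machine fires only inhabited pairs until it halts with a λ-node at the root. ∎

## Appendix D. Proofs from Section VI

**Proof of Proposition VI.1.** In two steps, $F$ reduces to $F':=\lambda c.\lambda x.\lambda y.\,c\,x\,y$. In five steps,
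$$\mathsf 2F'\to\lambda c.F'(F'c)\to\lambda c.F'(\lambda x.\lambda y.cxy)\to\lambda c.\lambda x.\lambda y.(\lambda x.\lambda y.cxy)\,x\,y\to^2F'.$$
Hence $F_n$ reduces to $F'$ in $5n+2$ steps. Then $F'A\to^3A$ and $A\,V\,\mathsf I\to^3\mathsf I$. All these steps are innermost, and each takes place in a subterm of bounded size. ∎

**Proof of Theorem VI.2.** Put $N:=2^n$.

*The Head Reduction.* For closed terms $c,x,y$, head reduction gives
$$F\,c\,x\,y\to^3c\,x\,(\mathsf K\,y\,x),\qquad F_{m+1}\,c\,x\,y\to^2F_m\,(F_m\,c)\,x\,y .$$
By induction on $m$, the term $F_m\,c\,x\,y$ performs $2^m$ successive calls of $F$ and then gives control to $c$. Therefore
$$t_n\to^*A\,V\,J_N\to^2 s:=V\,J_N\to\mathsf I,\qquad\text{where } J_0:=\mathsf I,\quad J_{i+1}:=\mathsf K\,J_i\,V .$$
All these steps are closed.

Along this reduction, the binder $\lambda x$ of $F$ is contracted $N$ times, and then the binder $\lambda x$ of $A$ is contracted once. The first of these steps consumes the application $(F_nA)V$. Each later one consumes the application $c\,x$ produced by the preceding call.

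*Two Derivations.* We apply Lemma III.4 along this reduction in two ways, and embed both results in $G(t_n)$ by Proposition IV.2.

- The total derivation $\pi$ is obtained from the derivation $\star$ of $\mathsf I$.
- The derivation $\pi^+$ is obtained from $s$ itself, read as a linear term with no matched copies.

The applications of $\pi$ are those contracted by head reduction. So $\pi$ has no copy of the applications of $\mathsf K\,y\,x$. By Propositions IV.4 and V.3 (through Theorem V.4) the machine halts with a λ-node at the root. It fires only pairs inhabited by $\pi$, so its run is lazy.

The unmatched applications of $\pi^+$ are those of $s$. One is the root $a_0$ of $s$, which is the only copy of the application $xy$ of $A$. The others are copies of the applications of $\mathsf K\,y\,x$.

Let $V_0,V_1,\dots,V_N$ be the copies of $V$ in $\pi^+$. Here $V_0$ is the head occurrence in $s$, and $V_i$ is the occurrence created by the $i$-th call of $F$. They are the arguments of the copy of $(F_nA)V$, whose address is empty. So they sit on one node, and the address of each $V_i$ is a single signature $\sigma_i$.

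*The Comb.* We compute the $\sigma_i$ as in the proof of Proposition IV.2. The slot of $\lambda x$ in $A$ has signature $\square$.

In a call of $F$, take an occurrence of $x$ that fills a slot of $c\,x$ with signature $\tau$. It crosses a croissant, a bracket, and port $0$ of the fan of $x$. It therefore gives its binder a slot of signature
$$B(\tau):=0(\langle\tau,\square\rangle).$$
The occurrence of $x$ in $\mathsf K\,y\,x$ crosses port $1$ of that fan last, and gives a signature of the form $1(\tau')$.

The copy $V_0$ is passed on through $c\,x$ by all $N$ calls. The copy $V_i$ is passed on by the first $i-1$ calls and is used in $\mathsf K\,y\,x$ by the $i$-th. Hence, for some signatures $\tau_i$,
$$\sigma_0=B^N(\square),\qquad\sigma_i=B^{i-1}(1(\tau_i))\quad(1\le i\le N).$$
Number the $N$ tags of $\sigma_0$ from the outside in. Then $\sigma_i$ is $\sigma_0$ with the subtree at the $i$-th tag replaced by $1(\tau_i)$.

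*Part 1.* By the same computation, the only copy of $V$ in $\pi$ has address $\sigma_0$. So does its body, which is $\star$.

Since $\pi$ is total, Proposition IV.3 applies along the whole sequence. By Lemma III.2, the chain of the root edge always ends on $\star$. When a λ-node reaches the root, it must therefore carry $\star$, with the empty address. Each of the $N$ tags has been removed, and each removal is an interaction between a fan and the λ-node carrying $\star$.

*Part 2.* Follow the embedding of $\pi^+$. It persists until a β-interaction involves an unmatched application. By Lemma III.2, during this time the chain of the root edge ends on $a_0$, and the chain of the function edge of $a_0$ ends on $V_0$.

The first fact prevents a λ-node from reaching the root, so such a β-interaction does occur. Let $H$ be the graph just before the first one. As the sequence is lazy, the @-node of this interaction carries $a_0$, and it carries no other copy. The λ-node facing it therefore carries $V_0$ and no other copy.

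Call the $i$-th tag *pending* until it is removed from the address of $V_0$. We claim that, while it is pending, $V_i$ sits on the same node as $V_0$, and their addresses differ only in the subtree at that tag, which is $1(\tau_i)$ for $V_i$.

This holds initially. Only a propagation through their node can affect it, and such a propagation removes the outermost constructor of one level from both addresses. If that constructor is not the $i$-th tag, it is the same in both addresses. The two copies then move together, and the claim persists.

If it is the $i$-th tag, the control node is a fan. The thread entering $V_0$ uses its port $0$, and the thread entering $V_i$ uses its port $1$. Both auxiliary wires are inhabited, hence live, and the two copies are separated.

In $H$ the copy $V_0$ is alone on its node, so no tag is pending. The $N$ tags were removed by $N$ distinct interactions of the kind just described.

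When $V_i$ leaves $V_0$, it goes to a node that carries no other $V_j$. Indeed, those with pending tags stay with $V_0$, and the others have already left. Copies on different nodes are never reunited. Thus $V_0,\dots,V_N$ sit on $N+1$ distinct λ-nodes of $H$, and each of these nodes is live because it carries a copy. ∎
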